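# Average-Case Hardness of Parity Problems via Bicliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalirrooyfard, Lincoln, Saha and Vassilevska Williams proved conditional average-case lower bounds for the parity versions of $K$-OV, $K$-XOR and $K$-SUM. We give a short proof of these bounds that does not use factored problems. It has two parts:

- Modulo 2, each of $k$-OV, $k$-XOR and $k$-SUM is a count of bicliques $K_{k,k}$.
- Modulo 2, such a count is the sum of the answers to $2^{k^2}$ random instances of any one of the three problems, each with $k^2$ lists.

The argument treats all nine pairs of problems alike. Every pair therefore gets the exponent $\Omega(\sqrt K)$ that the original proof obtains for the three self-reductions.

## 1 Introduction

Worst-case to average-case reductions are well understood for counting small subgraphs [BBB19, Gol20, DLW20, HS21]. A subgraph count has constant degree in the input bits, which makes it randomly self-reducible. The solution counts of $k$-OV, $k$-XOR and $k$-SUM do not have constant degree.

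Dalirrooyfard, Lincoln, Saha and Vassilevska Williams [DLSV25] overcame this obstacle using the *factored* problems of [DLW20]. They pass from a problem to its factored version, convert one factored problem to another, apply local correction of polynomials, and return to an ordinary problem with more lists. The conversions and the return trips need separate constructions for the different problems, and $k$-Clique needs further ones.

In this paper we show that subgraph counting already suffices, provided we use cancellation modulo 2.

**Theorem 1.1 (Informal).** *If any one of $k$-XOR, $k$-SUM, $k$-Clique, or $k$-OV in dimension $O(k\lg n)$ needs $n^{\Omega(k)}$ time in the worst case, then the parity versions of $K$-OV, $K$-XOR and $K$-SUM all need $N^{\Omega(\sqrt K)}$ time on average, over explicit distributions.*

### 1.1 Our Results

Throughout, $P\in\{\mathrm{OV},\mathrm{XOR},\mathrm{SUM}\}$, and $\oplus K$-$P$ asks for the parity of the number of solutions. An algorithm *solves* it on a distribution if it succeeds with probability at least $1-2^{-K-2}$ over the input and its own coins.

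All our distributions have $K$ lists of $N$ entries and can be sampled in $\tilde O(N)$ time. Their vectors have dimension $\Theta(K\lg N)$, and their integers lie in $[-N^K,N^K]$.

**Theorem 1.2.** *Let $k,g,K$ be fixed positive integers with $kg\le K$. There is a distribution $D^P_{k,g}(N,K)$ with the following property. If $\oplus K$-$P$ can be solved on it in $O(N^\alpha)$ time, then $k$-XOR, $k$-SUM, and $k$-OV in dimension at most $k\lg n$ can all be solved in the worst case in time*
$$n^{(1+k/g)\alpha+o(1)}.$$

**Corollary 1.3.** *Let $k=\lfloor\sqrt K\rfloor$. Solving $\oplus K$-$P$ on $D^P_{k,k}(N,K)$ requires*

- *$N^{\lceil k/2\rceil/2-o(1)}$ time under either the $k$-XOR or the $k$-SUM hypothesis;*
- *$N^{\Omega(\sqrt K)}$ time under either rETH or the $k$-OV hypothesis in dimension $O(k\lg n)$.*

**Theorem 1.4.** *Let $k\ge2$ and $K\ge\binom k2$ be fixed. There is a distribution on which an $O(N^\alpha)$ time algorithm for $\oplus K$-$P$ yields an $n^{2\alpha+o(1)}$ time algorithm for $k$-Clique. Under the $k$-Clique hypothesis, $\oplus K$-$P$ therefore requires $N^{\omega k/6-o(1)}$ time on it.*

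Theorem 1.2 implies the main theorems of [DLSV25], their Theorems 1.3 and 1.4, with the stated constants (Section 5.2). Theorem 1.4 is the bound established by the proof of their Theorem 1.5. Section 6 discusses the slightly larger constant printed there.

| Target | rETH | XOR hypothesis | SUM hypothesis |
|---|---|---|---|
| OV, [DLSV25] | $\Omega(\sqrt K)$ | $K^{1/3}/4$ | $K^{1/3}/4$ |
| XOR, [DLSV25] | $\Omega(K^{1/3})$ | $\lceil\sqrt K/2\rceil/2$ | $\lceil K^{1/3}/2\rceil/2$ |
| SUM, [DLSV25] | $\Omega(\sqrt{K/\lg K})$ | $\sqrt{K/(8\lg K)}$ | $\lceil\sqrt K/2\rceil/2$ |
| **All three, here** | $\Omega(\sqrt K)$ | $\lceil\sqrt K/2\rceil/2$ | $\lceil\sqrt K/2\rceil/2$ |

*Table 1: Exponents of $N$. The first three rows are from Table 1 of [DLSV25].*

The informal statements in [DLSV25] leave the dimension of $k$-OV unspecified. Their proof uses dimension $ck\lg n$ with $c$ independent of $k$, and so does ours.

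Recent preprints announce refutations of ETH [Ope26, Ant26] and of the $k$-SUM hypothesis for odd $k$ [AV26, CIMY26]. A refutation of the $k$-Clique hypothesis has also been reported (see [Rec26, §1.3]). For this reason we state Theorems 1.2 and 1.4 as unconditional reductions. We use none of these developments.

### 1.2 Technical Overview

**From lists to bicliques.** Take $g=k$. After hashing, each entry consists of $k$ blocks over an alphabet of size $s\approx n$. A tuple of entries is a solution when it passes one test per block.

A *box* is a condition that examines the $k$ entries separately. To write the XOR test as a union of boxes we need $s^{k-1}$ of them, because a box inside it holds at most one tuple. To write it as a *sum modulo 2*, only $\tilde O(s)$ boxes are needed. The same upper bound holds for the other two tests.

Now put the entries on the left of a bipartite graph and the boxes on the right, and join each entry to the boxes that accept it. The number of solutions has the same parity as the number of bicliques with one entry from each list and one box from each test.

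**From bicliques to random lists.** The biclique count is linear in each of its $k^2$ adjacency matrices. We write every matrix as a sum of two uniformly random matrices and expand. Each term counts bicliques in a random graph. We then encode that graph with one list per matrix, using only equality checks.

### 1.3 Comparison to Prior Work

The closest work is [DLSV25], which contains the only earlier proof we know. We keep its first move, from [DLW20], of cutting entries into blocks. We dispense with factored problems, the five reductions between them, and the three reductions out of them. The distributive law replaces polynomial local correction, and random halving replaces isolation. We neither need nor reprove their framework for integer-valued problems.

The individual tools are known.

- Hirahara and Shimizu [HS21] reduce $k$-OV to detecting colorful bicliques, in order to show that counting bicliques is hard on average.
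- Encoding a subgraph problem with one list per edge is standard; see [ALW14] and [DLSV25, §6]. Lin [Lin26] does it for general patterns and all three targets, with the same presence bits and padding idea as our Lemma 3.1, to prove $\mathsf{AC}^0$ lower bounds.
- Additive splitting is the self-corrector of Blum, Luby and Rubinfeld [BLR93] for matrix multiplication.
- Random restrictions reduce detection to parity in [BDH15, BBB19, Gol20].
- The three identities in Lemma 4.1 are the subset-parity trick used by Cygan et al. [CDL+12], inclusion–exclusion in the style of fast subset convolution [BHKK07], and Fourier inversion over a finite field.

Our contribution is to observe that these identities send all three problems to one biclique count, with no loss in the exponent, and that this gives the whole theorem. The only nontrivial outside results we use are standard estimates on primes and, for rETH, the Sparsification Lemma.

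## 2 Preliminaries

### 2.1 Problems and Hypotheses

An instance consists of $k$ lists of at most $n$ entries, with repetitions allowed. Entries are vectors or integers of $n^{o(1)}$ bits. A *solution* chooses one position in each list so that the chosen entries have bitwise AND zero ($k$-OV), XOR zero ($k$-XOR), or sum zero ($k$-SUM).

Algorithms are randomized and run on a word RAM with $O(\log n)$-bit words. Constants in running times may depend on $k$, $g$ and $K$. A problem *requires* $n^{\beta-o(1)}$ time if it has no $O(n^{\beta-\varepsilon})$ time algorithm for any $\varepsilon>0$.

The hypotheses assert this with $\beta=k$ for $k$-OV, with $\beta=\lceil k/2\rceil$ for $k$-XOR and $k$-SUM, and with $\beta=\omega k/3$ for $k$-Clique. Here $\omega$ is the matrix multiplication exponent. The hypothesis rETH asserts that, for some $\varepsilon>0$, 3-SAT on $m$ variables has no $O(2^{\varepsilon m})$ time algorithm.

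We write $[E]$ for the indicator of a statement $E$. A *block test* is one of the following functions $\Phi(y_1,\dots,y_k)$:

- $[y_1\wedge\dots\wedge y_k=0]$, over the alphabet $\{0,1\}^b$;
- $[y_1\oplus\dots\oplus y_k=0]$, over the alphabet $\{0,1\}^b$;
- $[\,p\text{ divides }y_1+\dots+y_k\,]$, over the alphabet $\{0,\dots,p-1\}$.

### 2.2 Three Standard Reductions

**Lemma 2.1 (Blocks).** *Consider an instance of $k$-XOR, $k$-SUM, or $k$-OV in dimension at most $k\lg n$. In time $n^{1+k/g+o(1)}$ we can choose block tests $\Phi_1,\dots,\Phi_g$, over alphabets of size at most $n^{k/g+o(1)}$, and map each entry $a$ to blocks $a^1,\dots,a^g$. With probability at least $15/16$, the solutions are exactly the tuples $(a_1,\dots,a_k)$ with $\Phi_j(a_1^j,\dots,a_k^j)=1$ for all $j$.*

*Proof.* Let $b=\lceil (k/g)\lg n\rceil+4$. For OV, pad with zeros and cut each vector into $g$ blocks of $b$ bits. For XOR, apply $g$ independent, uniformly random linear maps into $\mathbb F_2^b$.

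For SUM, choose $w=n^{o(1)}$ so that every sum of $k$ entries has absolute value below $2^w$. A nonzero sum then has fewer than $w$ prime divisors. Reduce modulo $g$ primes drawn independently and uniformly from the first $w2^b$ primes. These primes are at most $2^bn^{o(1)}$ and can be found by a sieve.

Solutions always pass the tests. Any other tuple passes all of them with probability at most $2^{-bg}\le n^{-k}/16$. Take a union bound. ∎

**Lemma 2.2 (Detection to parity).** *Let $S\subseteq L_1\times\dots\times L_k$ be nonempty. Delete each element of each $L_i$ independently with probability $1/2$. With probability at least $2^{-k}$, an odd number of tuples of $S$ survive.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Fix an $a\in L_k$ that ends some tuple of $S$. With probability at least $2^{-(k-1)}$, an odd number of the tuples ending in $a$ survive in the first $k-1$ lists. In that case, whatever the other coins are, the coin for $a$ decides the parity of the total. ∎

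The last lemma is used only for the bound under rETH.

**Lemma 2.3.** *Under rETH there are $\delta>0$ and an integer $c\ge1$ such that, for all $k\ge1/\delta$, $k$-OV in dimension $ck\lg n$ has no $O(n^{\delta k})$ time algorithm.*

*Proof.* Choose $\delta$ so that 3-SAT has no $O(2^{3\delta m})$ time algorithm. The Sparsification Lemma [IPZ01] gives a $c$ such that every 3-CNF can be rewritten, in $2^{\delta m}\mathrm{poly}(m)$ time, as an OR of at most $2^{\delta m}$ 3-CNFs with at most $cm$ clauses each.

For each of these formulas, follow [Wil05]. Split the variables into $k$ equal groups, adding dummy variables if needed. For each of the $n=2^{m/k}$ assignments to a group, list the indicator vector of the clauses it does not satisfy. Orthogonal tuples are exactly the satisfying assignments. An $O(n^{\delta k})$ time algorithm, repeated to reduce its error, would therefore solve 3-SAT in $2^{2\delta m}\mathrm{poly}(m)$ time. ∎

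## 3 Framework

A *pattern* $H$ consists of variables $v$, each with a domain $\{0,\dots,q_v-1\}$ where $q_v\ge2$, and a list of $K$ sets of variables called *edges*. Edges may repeat, and every variable lies in some edge. Apart from one remark in Section 6, all our edges are pairs. We assume that
$$\prod_{v\in e}q_v\le N\quad\text{for every edge }e,\qquad\text{and}\qquad\prod_v q_v\ge 2^K.$$
The second condition will hold whenever $N$ is large.

An *instance* $R$ of $H$ gives, for each edge $e$, a $0/1$ table $R_e$ indexed by the assignments to $e$. Its count is
$$\#R=\sum_x\prod_e R_e(x|_e),$$
where $x$ ranges over the assignments to all variables. When $H$ is a graph, this is the number of colorful copies of $H$ in the graph with adjacency matrices $R_e$.

**Lemma 3.1 (Encoding).** *In $\tilde O(N)$ time we can map $R$ to a $K$-$P$ instance $\mathrm{Enc}(R)$ with $N$ entries per list and exactly $\#R$ solutions. Its vectors have dimension $\Theta(K\lg N)$, and its integers lie in $[-N^K,N^K]$.*

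*Proof.* Each problem can test equality. In the table below, $x^+$ and $y^-$, together with any number of neutral values, combine to zero if and only if $x=y$. For OV and XOR we write $x$ in binary, and $\bar x$ is its complement.

| $P$ | neutral value | $x^+$ | $x^-$ |
|---|---|---|---|
| OV | all ones | $(x,\bar x)$ | $(\bar x,x)$ |
| XOR | all zeros | $x$ | $x$ |
| SUM | $0$ | $x$ | $-x$ |

Make one list for each edge $e$, with one entry for each assignment $z$ to $e$. All entries are divided into the same *slots*, and every value not specified below is neutral.

- For each variable $v$, order the edges containing $v$, and give each consecutive pair $e,e'$ a slot. In this slot, entry $z$ of list $e$ holds $z_v^+$, and entry $z$ of list $e'$ holds $z_v^-$.
- Give each edge $e$ a one-bit slot. In this slot, entry $z$ of list $e$ holds $1-R_e(z)$.

Pad list $e$ to length $N$ with entries that hold $1$ in the one-bit slot of $e$. A choice of entries combines to zero in every slot exactly when it uses no padding, its assignments agree on every variable, and each has $R_e(z)=1$. There are $\#R$ such choices.

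For OV and XOR, concatenate the slots. This takes at most $K+\sum_e\sum_{v\in e}2\lceil\lg q_v\rceil\le5K\lg N$ bits, and we pad with zeros to that length.

For SUM, use the slots as mixed-radix digits, with radix $q_v$ for a slot of $v$ and radix $2$ for a one-bit slot. For any choice of entries, the total in a slot is smaller in absolute value than its radix. The lowest nonzero total therefore cannot be cancelled by higher slots, so the sum is zero only if every total is zero. Each entry has absolute value at most the product of the radices, which is
$$2^K\prod_vq_v^{\deg v-1}\le\prod_e\prod_{v\in e}q_v\le N^K.\qquad∎$$

Define $D^P(H,N)$ to be the distribution of $\mathrm{Enc}(R)$ for uniformly random tables $R$. A sample is a fixed instance with one fair coin written into each non-padding entry.

**Theorem 3.2.** *If $\oplus K$-$P$ can be solved on $D^P(H,N)$ in time $T$, then for every $R$ we can compute $\#R\bmod 2$ with probability at least $3/4$ in time $O(T)+\tilde O(N)$.*

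*Proof.* For each edge, independently draw a uniformly random table $R_e^0$ and set $R_e^1=R_e\oplus R_e^0$. For $\sigma\in\{0,1\}^K$, let $R^\sigma$ be the instance with tables $R_e^{\sigma_e}$. By the distributive law,
$$\#R\equiv\sum_x\prod_e\big(R^0_e(x|_e)+R^1_e(x|_e)\big)=\sum_{\sigma}\#R^\sigma\pmod 2 .$$
Each $R^\sigma$ is uniformly distributed, so each $\mathrm{Enc}(R^\sigma)$ has distribution $D^P(H,N)$. Run the algorithm for $T$ steps on each of them and add the answers. The probability that some run fails is at most $2^K\cdot2^{-K-2}=1/4$. ∎

**Remark 3.3.** Each of our patterns has an edge $e$ with $\Omega(N)$ assignments. In that case $T=O(N^\alpha)$ forces $\alpha\ge1$, so the time in Theorem 3.2 is $\tilde O(N^\alpha)$. To see this, let the other tables require only that the variables outside $e$ be zero. Then $\#R$ is the number of ones in $R_e$. Each encoded entry depends on at most one bit of $R$. By generating entries on demand, the reduction computes the parity of $\Omega(N)$ arbitrary bits while reading $\tilde O(T)$ of them. This is impossible if $\alpha<1$.

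## 4 From Block Tests to Boxes

A *box* is a function $f_1(y_1)\cdots f_k(y_k)$ whose factors take values in $\{0,1\}$.

**Lemma 4.1.** *Every block test over an alphabet of size $s$ is a sum modulo 2 of $\tilde O(s)$ boxes. The boxes can be listed in $\tilde O(s)$ time, and each factor can be evaluated in $\mathrm{polylog}(s)$ time.*

*Proof.* We identify $b$-bit strings with subsets of $\{1,\dots,b\}$.

**OV.** A set has an odd number of subsets exactly when it is empty. Hence
$$[y_1\cap\dots\cap y_k=\emptyset]\equiv\sum_{t\subseteq\{1,\dots,b\}}\ \prod_i\,[t\subseteq y_i]\pmod 2 .$$

**XOR.** Let $u_\ell=1+\sum_i[\ell\in y_i]$. The XOR is zero exactly when $u_1\cdots u_b$ is odd. Take disjoint piles of sizes $u_1,\dots,u_b$. The product counts the $b$-element sets that meet every pile, so inclusion–exclusion gives
$$u_1\cdots u_b\equiv\sum_{t\subseteq\{1,\dots,b\}}\binom{\sum_{\ell\in t}u_\ell}{b}=\sum_t\binom{|t|+\sum_i|t\cap y_i|}{b}\pmod 2 .$$
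The term for $t$ depends only on the $k$ numbers $w_i=|t\cap y_i|$. So we take the box $\prod_i[\,|t\cap y_i|=w_i\,]$ for each $(t,w_1,\dots,w_k)$ that makes the binomial coefficient odd. There are at most $2^b(b+1)^k$ of them.

**SUM.** Let $F$ be the field with $2^m$ elements, where $kp<2^m\le2kp$. Exhaustive search for an irreducible polynomial constructs it in $\tilde O(p)$ time. The group $F^*$ is cyclic of odd order at least $kp$. Hence $\sum_{t\in F^*}t^z=[z=0]$ for all integers $z$ with $|z|<kp$.

Since $p$ divides $\sum_iy_i$ exactly when the sum is one of $0,p,\dots,(k-1)p$, we have, in $F$,
$$\Big[p\text{ divides }\sum_iy_i\Big]=\sum_{t\in F^*}\gamma_t\prod_it^{y_i},\qquad\text{where }\gamma_t=\sum_{h=0}^{k-1}t^{-hp}.$$
Fix a basis $\beta_1=1,\beta_2,\dots,\beta_m$ of $F$ over $\mathbb F_2$, with coordinate maps $\lambda_1,\dots,\lambda_m$. Expand each $t^{y_i}$ in this basis and apply $\lambda_1$ to both sides:
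$$\Big[p\text{ divides }\sum_iy_i\Big]=\sum_{t\in F^*}\ \sum_{j_1,\dots,j_k}\lambda_1(\gamma_t\beta_{j_1}\cdots\beta_{j_k})\prod_i\lambda_{j_i}(t^{y_i}).$$
This is a sum over $\mathbb F_2$ of at most $2^mm^k$ boxes.

In all three cases the explicit formulas give the stated time bounds. ∎

## 5 Worst-Case to Average-Case Reductions for OV, XOR and SUM

### 5.1 Proof of Theorem 1.2

Let $H$ be the biclique with variables $x_1,\dots,x_k$ and $t_1,\dots,t_g$, and with edges $\{x_i,t_j\}$. Each $x_i$ has domain size $\lfloor N^{g/(k+g)}\rfloor$, and each $t_j$ has domain size $\lfloor N^{k/(k+g)}\rfloor$. Repeat one edge until there are $K$ edges. Define $D^P_{k,g}(N,K)=D^P(H,N)$.

Suppose $\oplus K$-$P$ can be solved on this distribution in $O(N^\alpha)$ time. Take a worst-case instance of any of the three problems, and let $a_{i,x}$ be the entry at position $x$ of list $i$.

**Step 1: Blocks and boxes.** Apply Lemma 2.1, and then apply Lemma 4.1 to write
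$$\Phi_j(y_1,\dots,y_k)\equiv\sum_t\prod_if_{j,t,i}(y_i)\pmod 2 .$$
Each sum has at most $n^{k/g+o(1)}$ terms. We can therefore choose $N=n^{1+k/g+o(1)}$ so that $x_i$ can index the positions of list $i$ and $t_j$ can index the boxes of $\Phi_j$.

**Step 2: The biclique count.** Delete each position of each list with probability $1/2$. If position $x$ of list $i$ survives and $t$ indexes a box of $\Phi_j$, set
$$R_{ij}(x,t)=f_{j,t,i}(a_{i,x}^j).$$
All other table values are $0$, and repeated edges get the same table. Then
$$\#R=\sum_{x_1,\dots,x_k}\prod_{j=1}^g\sum_{t_j}\prod_{i=1}^kR_{ij}(x_i,t_j)\equiv\sum_{\substack{x_1,\dots,x_k\\ \text{surviving}}}\ \prod_{j=1}^g\Phi_j\big(a^j_{1,x_1},\dots,a^j_{k,x_k}\big)\pmod 2 .$$
If Lemma 2.1 succeeded, the right side is the number of surviving solutions. The tables take $\tilde O(N)$ time to fill. By Theorem 3.2 and Remark 3.3, we can compute $\#R\bmod2$ in $\tilde O(N^\alpha)$ time. A majority vote over constantly many runs lowers the error to $2^{-k-6}$.

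**Step 3: Deciding.** Perform Step 2 independently $2^{k+2}$ times, and accept if some parity is odd. If there is no solution, every true parity is even. Otherwise each is odd with probability at least $2^{-k}$, by Lemma 2.2.

The hashing fails with probability at most $1/16$, and some majority vote fails with probability at most $1/16$. An existing solution is missed in all rounds with probability at most $e^{-4}$. The total error is below $1/3$, and the running time is $n^{(1+k/g)\alpha+o(1)}$. ∎

### 5.2 Average-Case Hardness from Each Hypothesis

*Proof of Corollary 1.3.* With $g=k$, Theorem 1.2 gives time $n^{2\alpha+o(1)}$. Under the $k$-XOR or $k$-SUM hypothesis, this forces $2\alpha\ge\lceil k/2\rceil$.

A $k$-OV instance of dimension $ck\lg n$, with $c\ge1$, has at most $n^c$ entries per list and dimension $k\lg(n^c)$. It is therefore solved in $n^{2c\alpha+o(1)}$ time. The $k$-OV hypothesis in this dimension forces $\alpha\ge k/(2c)$. By Lemma 2.3, rETH forces $\alpha\ge\delta k/(2c)$ for all $k\ge1/\delta$. ∎

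The same computation turns any $n^{\Omega(k)}$ worst-case bound into $\alpha=\Omega(\sqrt K)$. Together with Theorem 1.4, this gives Theorem 1.1.

Some items in Theorems 1.3 and 1.4 of [DLSV25] assume a hypothesis with fewer than $\sqrt K$ lists. They also follow under exactly those hypotheses. As in that paper, we treat the roots as integers.

- For $k=K^{1/3}$, take $g=k$. This gives $\alpha\ge\lceil K^{1/3}/2\rceil/2\ge K^{1/3}/4$.
- For $k=\sqrt{K/\lg K}$ and $K\ge8$, take $g=3k$. This gives $\alpha\ge3k/8\ge\sqrt{K/(8\lg K)}$. For $2\le K<8$ the claimed exponent is below $1$, and Remark 3.3 applies.

## 6 From Clique to Average-Case OV, XOR and SUM

*Proof of Theorem 1.4.* Let $H$ be the complete graph on $k$ variables of domain size $\lfloor\sqrt N\rfloor$, with one edge repeated until there are $K$ edges. The distribution is $D^P(H,N)$.

Given a graph on $n$ vertices, put $N=n^2$. Take $k$ copies of the vertex set, and delete each element of each copy with probability $1/2$. For $i<j$, set $R_{ij}(x,y)=1$ exactly when $x<y$, the vertices $x$ and $y$ are adjacent, $x$ survives in copy $i$, and $y$ survives in copy $j$. Then $\#R$ counts the surviving $k$-cliques, written as increasing tuples. Compute its parity by Theorem 3.2 and finish as in Step 3. ∎

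Without the deletions, the same reduction computes the parity of the number of $k$-cliques. This is the problem that [DLSV25] reduces from, although its clique hypothesis is worded for counting.

**The printed constant.** For $K=\binom k2$, Theorem 1.5 of [DLSV25] states the exponent $\omega(\sqrt{2K}+1)/6$. Its proof substitutes $N=n^2$ into $n^{\omega k/3}$ and so yields $\omega k/6$, as ours does. This is slightly smaller, since $\sqrt{2K}<k<\sqrt{2K}+1$. We do not claim the printed exponent from the hypothesis for that single $k$.

For all large $K$, however, it follows from the hypothesis for a different clique size. Let $p$ be the largest prime with $p^2+p\le K$, so that $p=(1-o(1))\sqrt K$. Take the points of $\mathbb F_p^2$ as variables, with domain size $\lfloor N^{1/p}\rfloor$. Take the $p^2+p$ lines as edges, repeating one as before.

Let the table of a line check the conditions above for all pairs of points on that line. Every pair lies on a line, so the same proof solves $p^2$-Clique with $N=n^p$. The $p^2$-Clique hypothesis then gives $\alpha\ge\omega p/3=(1-o(1))\,\omega\sqrt K/3$, which exceeds the printed exponent for large $K$.

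## 7 Discussion and Future Work

The proof uses one property of the source problem: its solutions are defined by a few tests, each of which is a short sum of boxes modulo 2. Any other problem with this property reduces to the same distributions.

The square root in the exponent comes from the $k^2$ edges of $K_{k,k}$. A reduction from $k$-XOR or $k$-SUM to a pattern with $O(k)$ edges, and with $N\le n^C$ for an absolute constant $C$, would give exponent $\Omega(K)$ through Theorem 3.2. It would also be interesting to handle $k$-OV in superlogarithmic dimension, the detection versions of the targets, or their uniform distributions.

## References

[ALW14] A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. ESA 2014.

[Ant26] Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon:2610.00577, 2026.

[AV26] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.

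[BBB19] E. Boix-Adserà, M. Brennan, G. Bresler. The average-case complexity of counting cliques in Erdős–Rényi hypergraphs. FOCS 2019.

[BDH15] A. Björklund, H. Dell, T. Husfeldt. The parity of set systems under random restrictions with applications to exponential time problems. ICALP 2015.

[BHKK07] A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Fourier meets Möbius: fast subset convolution. STOC 2007.

[BLR93] M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. JCSS 47(3), 1993.

[CDL+12] M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi, S. Saurabh, M. Wahlström. On problems as hard as CNF-SAT. CCC 2012.

[CIMY26] T. M. Chan, R. Itakura, Z. Ma, Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012.

[DLSV25] M. Dalirrooyfard, A. Lincoln, B. Saha, V. Vassilevska Williams. Average-case hardness of parity problems: Orthogonal Vectors, $k$-SUM and more. SODA 2025. arXiv:2503.21951.

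[DLW20] M. Dalirrooyfard, A. Lincoln, V. Vassilevska Williams. New techniques for proving fine-grained average-case hardness. FOCS 2020. arXiv:2008.06591.

[Gol20] O. Goldreich. On counting $t$-cliques mod 2. ECCC TR20-104, 2020.

[HS21] S. Hirahara, N. Shimizu. Nearly optimal average-case complexity of counting bicliques under SETH. SODA 2021. arXiv:2010.05822.

[IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? JCSS 63(4), 2001.

[Lin26] H. Lin. Fine-grained $\mathsf{AC}^0$ lower bounds for $k$-OV, $k$-XOR, and $k$-SUM via colored subgraph isomorphism. arXiv:2608.08578.

[Ope26] OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.

[Rec26] Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations. arXiv:2612.27091.

[Wil05] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theoretical Computer Science 348, 2005.
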